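\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{keylem}{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\arb}{\operatorname{arb}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cpack}{\chi^{\star}_{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\let\emptyset\varnothing

\title{List packing for graphs with large arboricity\\ and bounded clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
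\maketitle

\begin{abstract}
Cambie, Cames van Batenburg and Zhu showed that a union of $r$ forests has correspondence packing number at most $2^r$, and a degeneracy argument gives $4r-2$.
We determine the optimal bound for graphs of bounded clique number: for every $t$ and all sufficiently large $r$, every $K_t$-free union of $r$ forests has correspondence packing number, and hence list packing number, at most $2r$.
Complete bipartite graphs attain this bound in the correspondence setting.
The conclusion persists up to maximum average degree $2r+2-1/r$, where the term $1/r$ cannot be omitted.
With no assumption on cliques, we prove the bound $4r-4$ for every $r\ge2$.
\end{abstract}

\section{Introduction}

This paper continues the study of disjoint colourings in terms of arboricity, begun by Cambie, Cames van Batenburg and Zhu~\cite{CCZ26}. Graphs are finite and simple. Suppose that each vertex of a graph $G$ has a list of $k$ colours. List colouring asks for one proper colouring from these lists. \emph{List packing}, introduced in~\cite{CCDK}, asks for $k$ of them which together use each colour of each list exactly once. The least $k$ for which this is always possible is the \emph{list packing number} $\chi_\ell^\star(G)$.

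We work with the correspondence colourings of Dvo\v{r}\'ak and Postle~\cite{DP}. A \emph{$k$-fold cover} of $G$ consists of disjoint lists $L(v)$ of size $k$ and a graph $H$ on their union. The edges of $H$ between two different lists $L(u)$ and $L(v)$ form a matching, which is empty unless $uv\in E(G)$. Edges inside a list play no role here. A \emph{packing} is a partition of $V(H)$ into $k$ independent sets, each with one element in every list. The \emph{correspondence packing number} $\cpack(G)$ is the least $k$ such that every $k$-fold cover has a packing. List-assignments are special covers, so $\chi_\ell^\star(G)\le\cpack(G)$.

The \emph{arboricity} $\arb(G)$ is the least number of forests whose union is $G$. For a graph of arboricity $r$, the main theorem of~\cite{CCZ26} states that $\cpack(G)\le2^r$. As observed there, one also has $\cpack(G)\le4r-2$, because $\cpack$ is at most twice the degeneracy~\cite{CCDK}. In the other direction, $K_{r,n}$ is a union of $r$ stars, and
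\begin{equation}\label{eq:bip}
\cpack(K_{r,n})=2r\qquad\text{when $n$ is sufficiently large in terms of $r$,}
\end{equation}
again by~\cite{CCDK}. The upper and lower bounds agree only for $r\le2$. Our main result is that the lower bound is the exact answer for large $r$, provided that the clique number is bounded.

\begin{theorem}\label{thm:main}
For every $t\ge3$ there is an $r_0$ such that, for all $r\ge r_0$, every $K_t$-free graph $G$ with $\arb(G)\le r$ satisfies
$$\cpack(G)\le 2r.$$
Equality holds for $G=K_{r,n}$ with $n$ sufficiently large.
\end{theorem}

We prove a little more. The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a subgraph of $G$, so $\mad(G)\le2\arb(G)$. Call a cover \emph{$K_t$-free} if it has no $t$ pairwise adjacent colours from $t$ different lists. Every cover of a $K_t$-free graph has this property.

\begin{theorem}\label{thm:mad}
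For every $t\ge3$ there is an $r_0$ such that the following holds for all $r\ge r_0$. If $G$ is any graph with $\mad(G)\le2r+2-1/r$, then every $K_t$-free $2r$-fold cover of $G$ has a packing.
\end{theorem}

The density condition is essentially sharp, since $\mad(K_{r+1,n})<2r+2$ for all $n$. It was asked in~\cite{CCZ23}, and again in~\cite{CCZ26}, whether $\mad(G)<k-1$ implies $\cpack(G)\le k$. For bounded clique number and large $k$ we obtain a positive answer.

\begin{corollary}\label{cor:mad}
For every $t\ge3$ and all sufficiently large $k$, every $K_t$-free graph $G$ with $\mad(G)\le k$ satisfies $\cpack(G)\le k$.
\end{corollary}

Following Dvo\v{r}\'ak, Norin and Postle~\cite{DNP}, a graph is \emph{weighted $\varepsilon$-flexible} for a list-assignment if some random proper colouring from the lists gives each vertex each of its colours with probability at least $\varepsilon$.

\begin{corollary}\label{cor:flex}
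For $r\ge r_0(t)$, every $K_t$-free graph of arboricity at most $r$ is weighted $\frac1{2r}$-flexible for every assignment of lists of size $2r$. The constant $\frac1{2r}$ is best possible.
\end{corollary}

We expect the bound $2r$ to hold for all graphs and all $r$, but we do not prove this. In that generality we have only the following more modest statement. It agrees with $2^r$ for $r\in\{2,3\}$ and improves both $2^r$ and $4r-2$ for every $r\ge4$.

\begin{theorem}\label{thm:all}
Every graph $G$ of arboricity $r\ge2$ satisfies $\cpack(G)\le4r-4$.
\end{theorem}

Much more is known in terms of the maximum degree $\Delta$. Zhang~\cite{ZhangOre} recently proved that lists of size $(1+o(1))\Delta$ suffice for a packing, and that a condition on degree sums is enough. For bipartite graphs, lists of size $(1+o(1))\Delta/\log\Delta$ suffice~\cite{CCDK}, and Zhang~\cite{ZhangBip} extended this to the maximum degree of the cover. These results do not apply here, because arboricity does not bound the degrees.

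Indeed, the difficulty in Theorem~\ref{thm:mad} is the combination of unbounded degrees with the absence of any spare colour. Vertices of huge degree are coloured first, by induction, so we have no control over them. A remaining vertex may have $r$ such neighbours, which can bring it to the very edge of Hall's condition. We show that such a vertex stays colourable as long as its other neighbours do not destroy too much of at most two \emph{test sets}. The remaining vertices are then coloured in batches of linear maximum degree, while respecting all test sets. A batch is handled by a weighted version of the method of random partial colourings of Molloy~\cite{Molloy} and Bernshteyn~\cite{Bernshteyn}.

Section~\ref{sec:boards} contains three lemmas on matchings. In Section~\ref{sec:key} we prove the Key Lemma, which colours one batch. Theorem~\ref{thm:mad} is proved in Section~\ref{sec:main}, its consequences in Section~\ref{sec:cor}, and Theorem~\ref{thm:all} in Section~\ref{sec:all}. Open problems are collected in Section~\ref{sec:concluding}.

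\section{Matchings on a board}\label{sec:boards}

Let $k=2r$ and fix a $k$-fold cover of $G$. As in~\cite{CCDK}, we view a packing as a system of perfect matchings. The \emph{board} of a vertex $v$ is $B_v=L(v)\times[k]$. Its elements are \emph{squares}, and the square $(x,i)$ stands for using $x$ in the $i$th colouring. Rows and columns are both called \emph{lines}. A set of squares is a bipartite graph between the rows and the columns, so a \emph{matching} is a set with at most one square in each line.

Squares $(x,i)\in B_u$ and $(y,i)\in B_v$, with $u\ne v$, \emph{conflict} if $xy\in E(H)$. A set of squares \emph{blocks} the squares that conflict with one of its members. A packing is precisely a choice of perfect matchings $M_v\subseteq B_v$ with no conflicts. A square conflicts with at most one square of any other board, and a matching of $B_u$ blocks a matching of $B_v$. Moreover, the squares of $B_u$ blocked by a line of $B_v$ lie in a single line.

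For a \emph{rectangle} $R=S\times T$, with $S$ and $T$ nonempty, write
$$a(R)=\min\{|S|,|T|\},\qquad b(R)=\max\{|S|,|T|\},\qquad m(R)=|S|+|T|-k.$$
A matching has at most $a(R)$ squares in $R$. We call $R$ \emph{critical} if $m(R)\ge0$. By Hall's theorem, a set of squares contains a perfect matching if and only if it meets every rectangle with $m(R)=1$. We need a quantitative form of this condition.

\begin{definition}
A subset $A$ of a board is \emph{$(c,\sigma)$-strong} if every critical rectangle $R$ satisfies
$$|A\cap R|\ge c\bigl(k\,m(R)+\sigma\,a(R)\bigr).$$
\end{definition}

\begin{lemma}\label{lem:basic}
Let $A$ be a subset of a board and let $0<c\le1$.
\begin{enumerate}[(i)]
\item If every line has at most $d$ squares outside $A$, then $|A\cap R|\ge a(R)(b(R)-d)$ for every rectangle $R$. If also $d\le r$ and $R$ is critical, then
$$|A\cap R|\ge k\,m(R)/4+(r-d)\,a(R).$$
In particular, $A$ is then $(1/4,r-d)$-strong.
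\item If $A$ is $(c,0)$-strong, then it supports a doubly stochastic matrix with entries at most $1/(ck)$.
\item If $A$ is $(c,0)$-strong and $M\subseteq A$ is a matching of size $k-h$, then $A$ contains a perfect matching with at most $4\sqrt{hk/c}$ squares outside $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (i) is immediate. For the second we need $a(b-r)\ge k(a+b-k)/4$ for $k-b\le a\le b$. Both sides are linear in $a$, and the inequality holds at both endpoints because $b\ge r$. Part (ii) is the max-flow min-cut theorem, with capacity $1$ on lines and $1/(ck)$ on squares of $A$.

For (iii), let $h\ge1$ and search for an augmenting path breadth first, as in~\cite{HK}. Let $X_0$ be the set of uncovered rows. Let $Y_i$ consist of the columns outside $Y_1\cup\dots\cup Y_{i-1}$ that are joined by $A$ to $X_{i-1}$, and let $X_i$ consist of their partners in $M$. Let $Y_{\ell+1}$ be the first of these sets to contain an uncovered column. For $1\le i\le\ell$, the rectangle with rows $X_0\cup\dots\cup X_i$ and with all columns outside $Y_1\cup\dots\cup Y_i$ has $m=h$, and it meets $A$ only in $X_i\times Y_{i+1}$. Hence $|Y_i||Y_{i+1}|\ge ckh$, so $|Y_i|+|Y_{i+1}|\ge2\sqrt{ckh}$. Summing gives $\ell\le\sqrt{k/(ch)}$. We can therefore enlarge $M$ using at most $2\sqrt{k/(ch)}$ new squares. Repeat, and sum over $h$.
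\end{proof}

The next lemma provides many almost perfect matchings that do not concentrate on any of a given family of sets. The first half of its proof is the minimax argument for the dense model theorem~\cite{Gowers,RTTV}. The second half is a rounding step in the spirit of Arora, Frieze and Kaplan~\cite{AFK}.

\begin{lemma}\label{lem:sample}
For all $c,\gamma\in(0,1/2)$ there is an $\varepsilon>0$ such that the following holds for every $q>0$ and all sufficiently large $k$. Let $A$ be a $(c,0)$-strong subset of a board, and let $\cQ$ be a family of at most $k^5$ subsets of that board. Then there is a family $\cF$ of at most $\exp(k^{3/2})$ subsets of $A$, each of size at least $\varepsilon k^2$, with the following property. If $A'\subseteq A$ has at least $qk^2$ squares in each member of $\cF$, then $A'$ contains at least $k^{(1-2\gamma)k}$ matchings $M$ with
\begin{equation}\label{eq:good}
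|M|\ge(1-\gamma)k\qquad\text{and}\qquad|M\cap Q|\le\frac{|Q|}{ck}+\gamma k\quad\text{for all }Q\in\cQ.
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta=\gamma/16$ and $\varepsilon=c\beta^2/3$. Let $z_0$ be the matrix from Lemma~\ref{lem:basic}(ii). Let $\mathcal Y$ consist of the members of $\cQ$, all unions of rows and all unions of columns. Call a function on the board \emph{simple} if it is an average of $\lceil\log^2k\rceil$ functions of the form $\pm\mathbf 1_Y$ with $Y\in\mathcal Y$. By Hoeffding's inequality, every convex combination of the functions $\pm\mathbf1_Y$ is within $\beta$ of a simple function at every square. A simple function $\Theta$ divides $A$ into at most $3/\beta$ level sets $\{p\in A:j\beta\le\Theta(p)<(j+1)\beta\}$. Let $\cF$ consist of all such level sets of size at least $\varepsilon k^2$. Then $|\cF|\le\exp(O(k\log^2k))$.

Let $A'$ be as in the statement, and let $\mathcal Z$ be the convex set of matrices supported on $A'$ with entries in $[0,1/(qk)]$. Given a simple $\Theta$, spread the mass $z_0(F)\le k$ of each of its level sets $F\in\cF$ evenly over $A'\cap F$. The other level sets carry mass at most $\beta k$ in total. We obtain $z\in\mathcal Z$ of mass at most $k$ with $\langle z-z_0,\Theta\rangle\le2\beta k$. For an arbitrary convex combination $\Theta$ we therefore obtain the bound $4\beta k$. By the minimax theorem, a single $z\in\mathcal Z$ satisfies $|z(Y)-z_0(Y)|\le4\beta k$ for all $Y\in\mathcal Y$. Scale down first the rows and then the columns whose sum exceeds $1$. This loses mass at most $8\beta k$. Now $z$ has line sums at most $1$ and mass at least $(1-12\beta)k$, and $z(Q)\le|Q|/(ck)+4\beta k$ for all $Q\in\cQ$.

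Let $h=\lceil1/(q\beta^2)\rceil$. Order the rows and the columns uniformly at random, and take $\lfloor k/h\rfloor$ consecutive $h\times h$ blocks along the diagonal. On these blocks consider the matrix $(k/h)z$. The sum along a line of a block has mean at most $1$ and variance at most $1/(qh)$, so its expected excess over $1$ is at most $\beta$. Scale down the lines with sum above $1$. The bipartite matching polytope is integral, so in each block we may independently choose a random matching whose marginals are the resulting entries. Let $M\subseteq A'$ be the union of these matchings. Then $\PP(p\in M)\le z(p)$ for each square $p$, and $\mathbb E|M|\ge(1-15\beta)k$.

Transposing two rows or two columns, or redrawing the matching of one block, affects at most two blocks. By Azuma's inequality, each of $|M|$ and $|M\cap Q|$ deviates from its mean by $\beta k$ with probability $e^{-\Omega(k)}$. So \eqref{eq:good} holds with probability at least $1/2$. On the other hand, a given matching of size $n$ lies inside the blocks with probability at most $h^n(k-n)!/k!\le(eh/k)^n$. Hence at least $\frac12(k/eh)^{(1-\gamma)k}\ge k^{(1-2\gamma)k}$ matchings satisfy \eqref{eq:good}.
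\end{proof}

Taking $A'=A$, $q=\varepsilon$ and $\gamma$ small, and then applying Lemma~\ref{lem:basic}(iii), gives the following.

\begin{corollary}\label{cor:single}
Let $c,\tau\in(0,1/2)$, let $k$ be sufficiently large, and let $A$ and $\cQ$ be as in Lemma~\ref{lem:sample}. Then $A$ contains a perfect matching $M$ with $|M\cap Q|\le|Q|/(ck)+\tau k$ for all $Q\in\cQ$.
\end{corollary}

Call $A$ \emph{$\rho$-robust} if $|A\cap R|\ge\rho k\,a(R)$ for every critical $R$. In particular, each line then has at least $\rho k$ squares of $A$. Like the robust expanders of~\cite{KOT}, such sets contain many short paths.

\begin{lemma}\label{lem:paths}
Let $0<\rho\le 1$ and $\theta=\rho^2/16$. Let $A$ be $\rho$-robust, let $M\subseteq A$ be a matching with at most $\theta k$ uncovered rows, and fix an uncovered row $x$ and an uncovered column $i$. Then there is a random augmenting path in $A$ from $i$ to $x$ with the following property. Its squares $p_1,\dots,p_\ell$ in $M$, where $1\le\ell\le1/\theta$, are chosen one after another, each uniformly from a set of at least $\theta k$ squares that is determined by the previous choices.
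\end{lemma}

\begin{proof}
Let $P_0$ be the set of squares of $M$ whose column meets row $x$ in $A$, so that $|P_0|\ge\rho k/2$. Obtain $P_{j+1}$ from $P_j$ by adding each square of $M$ whose column has at least $\theta k$ squares of $A$ in the rows of $P_j$. Suppose that $|M\setminus P_j|\ge\rho k/4$. The rows of $P_j$ and the columns not met by $P_j$ form a critical rectangle, which contains at least $\rho^2k^2/4=4\theta k^2$ squares of $A$. Uncovered columns account for at most $\theta k^2$ of these, and so do columns with fewer than $\theta k$ of them. Hence $|P_{j+1}\setminus P_j|\ge2\theta k$.

It follows that $|M\setminus P_j|<\rho k/4$ for some $j\le1/(2\theta)$. At least $\rho k/4$ squares of this $P_j$ have a row that meets column $i$ in $A$. Choose $p_1$ among them. If the current square lies in $P_{j'+1}\setminus P_{j'}$, choose the next among the squares of $P_{j'}$ whose row meets the current column in $A$. Stop on reaching $P_0$.
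\end{proof}

\section{Key lemma}\label{sec:key}

The Key Lemma colours a set $J$ of vertices that induces a graph of linear maximum degree. It also gives two guarantees to the vertices that will be coloured afterwards. It is important that $q_0$ depends only on $t$, and that the factor $1/c$ in (a) does not depend on $K$.

\begin{keylem}
For every $t\ge3$ there is a $q_0\in(0,1/16]$ such that the following holds for all $c,\delta,\tau\in(0,1/2)$, all $K\ge1$ and all sufficiently large $k$. Consider a $K_t$-free $k$-fold cover of a graph $G$ of maximum degree at most $k^4$. Let $J\subseteq V(G)$ induce a graph of maximum degree at most $Kk$, and let a set $A_v\subseteq B_v$ be given for each $v\in V(G)$. For $v\in J$, suppose that $A_v$ is $(c,\delta k)$-strong, and let $\cQ_v$ be a family of at most $k^5$ subsets of $B_v$. Then there are perfect matchings $M_v\subseteq A_v$, for $v\in J$, that have no conflicts and satisfy the following.
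\begin{enumerate}[(a)]
\item For all $v\in J$ and $Q\in\cQ_v$, we have $|M_v\cap Q|\le|Q|/(ck)+\tau k$.
\item Let $w\notin J$ have $g\le k$ neighbours in $J$, and let $R\subseteq B_w$ be a rectangle with $|A_w\cap R|\ge\max\{g\,a(R)/2,\ \tau k^2\}$. Then at least $q_0|A_w\cap R|$ squares of $A_w\cap R$ are not blocked by these matchings.
\end{enumerate}
\end{keylem}

The exclusion of cliques is used only through the following weak form of an observation of Shearer~\cite{Shearer}.

\begin{lemma}\label{lem:shearer}
For all positive integers $t$ and $s$ there is a $C\ge1$ with the following property. Let $Y$ be a $K_t$-free graph with vertex weights $\lambda_y\in[0,1]$, and choose an independent set $I$ with probability proportional to $\prod_{y\in I}\lambda_y$. Then
$$\PP(|I|\ge s)+C\cdot\PP(I=\emptyset)\ge1/2.$$
\end{lemma}

\begin{proof}
First let all weights be $1$, and let $n=|V(Y)|$. By the Erd\H{o}s--Szekeres bound on Ramsey numbers, $Y$ has an independent set of size $\lfloor n^{1/t}\rfloor$, and hence at least $2^{\lfloor n^{1/t}\rfloor}$ independent sets. At most $(n+1)^s$ of them have size below $s$. So $\PP(|I|\ge s)\ge1/2$ when $n$ exceeds some $n_0(t,s)$. Otherwise $\PP(I=\emptyset)\ge2^{-n_0}$, and we take $C=2^{n_0}$.

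In general, $\prod_{y\in I}\lambda_y$ is the probability that $I$ survives when each vertex $y$ is kept independently with probability $\lambda_y$. Thus the law of $I$ is a mixture of the uniform laws on the independent sets of induced subgraphs of $Y$. The inequality is linear, so it passes to mixtures.
\end{proof}

In the setting of the Key Lemma, a \emph{partial packing} is a choice of matchings $M_v\subseteq A_v$, for $v\in J$, with no conflicts. Suppose that each $v\in J$ has a positive weight function $\omega_v$ on matchings, which does not increase when a square is added. Choose a partial packing with probability proportional to $\prod_{v\in J}\omega_v(M_v)$. The next lemma adapts Molloy's argument for $K_t$-free graphs~\cite{Molloy}.

\begin{lemma}\label{lem:resample}
For each $\Lambda\ge1$ there is a $q(\Lambda)\in(0,1/8]$, depending only on $t$ and $\Lambda$, with the following property. Let $w\in V(G)$ and $F\subseteq B_w$. Suppose that in every partial packing at most $\Lambda|F|$ of the chosen squares conflict with a square of $F$. Condition on the matchings at all vertices of $J\setminus N(w)$. Then at least $q(\Lambda)|F|$ squares of $F$ are unblocked, except with probability at most $\exp(-q(\Lambda)|F|)$.
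\end{lemma}

\begin{proof}
For $p\in F$, let $N(p)$ be the set of squares on the boards of $J$ that conflict with $p$. These sets are pairwise disjoint, and each has at most one square on each board. Start with the random partial packing. For each $p\in F$ in turn, resample its intersection with $N(p)$, conditionally on all other squares. This preserves the conditional law.

Consider the step for $p$. Remove the chosen squares in $N(p)$, and let $Y$ be the conflict graph on those squares of $N(p)$ that could individually be added. This graph is $K_t$-free. The resampled set $I_p$ is an independent set of $Y$, distributed as in Lemma~\ref{lem:shearer}. Here a square $y\in B_u$ has weight $\omega_u(M_u\cup\{y\})/\omega_u(M_u)\le1$. Apply that lemma with $s=\lceil8\Lambda\rceil$. The variable
$$\mathbf 1[\,|I_p|\ge s\,]+C\cdot\mathbf1[\,I_p=\emptyset\,]\in[0,C]$$
has mean at least $1/2$, given all earlier steps. By Azuma's inequality, these variables sum to at least $|F|/4$, except with probability at most $\exp(-|F|/(8C^2))$. Later steps do not change $I_p$, so $\sum_p|I_p|\le\Lambda|F|$, and at most $|F|/8$ of the sets $I_p$ have size at least $s$. Hence at least $|F|/(8C)$ of them are empty. Take $q(\Lambda)=1/(8C^2)$.
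\end{proof}

\begin{proof}[Proof of the Key Lemma]
Set
$$q_0=\frac{q(2)}2,\qquad\rho=c\delta\cdot q\Bigl(\frac K{c\delta}\Bigr),\qquad\theta=\frac{\rho^2}{16},\qquad\gamma=\frac{\theta\tau}{240},\qquad D=k^{\theta/20}.$$
Let $\varepsilon$ be given by Lemma~\ref{lem:sample} for $c$ and $\gamma$. For $v\in J$, let $\cF_v$ be the family it provides for $A_v$ and $\cQ_v$, with $q=\varepsilon\cdot q(K/\varepsilon)$. For a matching $M\subseteq A_v$ define
$$\ex_v(M)=\max\Bigl\{0,\ \max_{Q\in\cQ_v}\Bigl(|M\cap Q|-\frac{|Q|}{ck}-\gamma k\Bigr)\Bigr\},\qquad\omega_v(M)=D^{-\ex_v(M)}.$$
Adding a square divides the weight by a factor between $1$ and $D$. Choose a random partial packing with these weights. Let $A'_v$ be the set of unblocked squares of $A_v$. Call $v\in J$ \emph{healthy} if $A'_v$ is $\rho$-robust and has at least $qk^2$ squares in each member of $\cF_v$.

\textbf{Step 1: vertices are likely to be healthy.}
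Let $v\in J$ and condition on the matchings outside $N(v)$. If $R$ is critical and $a=a(R)$, then $|A_v\cap R|\ge c\delta ka$, while at most $Kka$ chosen squares conflict with $R$. By Lemma~\ref{lem:resample}, $|A'_v\cap R|<\rho ka$ has probability at most $e^{-\rho ka}$. There are at most $2(k+1)^{2a}$ critical rectangles with a given value of $a$. Next, at most $Kk^2\le(K/\varepsilon)|F|$ chosen squares conflict with a set $F\in\cF_v$. So $|A_v'\cap F|<qk^2$ has probability at most $e^{-qk^2}$. Altogether, $v$ is healthy except with probability $e^{-\Omega(k)}$.

Similarly, let $w\notin J$ have at most $k$ neighbours in $J$, and condition on the matchings outside $N(w)$. Apply Lemma~\ref{lem:resample} with $\Lambda=2$ to each of the at most $4^k$ rectangles in (b). Except with probability $e^{-\Omega(k^2)}$,
\begin{equation}\label{eq:outside}
|A'_w\cap R|\ge2q_0|A_w\cap R|\qquad\text{for every rectangle $R$ as in (b).}
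\end{equation}

\textbf{Step 2: a healthy vertex is likely to be almost fully coloured.}
Let $v\in J$ and condition on all matchings other than $M_v$. Suppose that $v$ is healthy. Then $M_v$ is a random matching of $A'_v$, chosen with probability proportional to its weight. We claim that
\begin{equation}\label{eq:almost}
\ex_v(M_v)\le\tau k/3\qquad\text{and}\qquad M_v\text{ has fewer than $k^{3/4}$ uncovered rows,}
\end{equation}
except with probability $O(\exp(-k^{2/3}))$. We also claim that any given line is uncovered with probability at most $k^{-1/10}$.

By Lemma~\ref{lem:sample}, the total weight is at least $k^{(1-2\gamma)k}$. A board has at most $2^kk^n$ matchings of size at most $n$. The matchings with $\ex_v>\tau k/3$ therefore have total weight at most $2^kk^kD^{-\tau k/3}=2^kk^{(1-4\gamma)k}$. Those with more than $\theta k$ uncovered rows have total weight at most $2^kk^{(1-\theta)k}$. Both classes have probability at most $e^{-k}$.

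We next count short augmenting paths, as Jerrum and Sinclair~\cite{JS} do for dense graphs. Let $Z_h$ be the total weight of the matchings with $h$ uncovered rows, where $1\le h\le\theta k$. For each such matching, and each of the $h^2$ choices of an uncovered row and column, augment along the random path of Lemma~\ref{lem:paths}. This divides the weight by at most $D^{2/\theta}=k^{1/10}$. A path with $\ell$ old squares has probability at most $(\theta k)^{-\ell}$. The path and the old matching are determined by the new matching together with the sequence of the $\ell+1$ new squares. Hence
$$h^2Z_h\le k^{1/10}\sum_{\ell\le1/\theta}k^{\ell+1}(\theta k)^{-\ell}\,Z_{h-1}=O(k^{11/10})\,Z_{h-1}.$$
So $Z_h\le Z_{h-1}/2$ for $k^{2/3}\le h\le\theta k$, and the first claim follows.

For the second claim, consider by symmetry a row $x$. Take a matching that leaves $x$ uncovered and has fewer than $k^{3/4}$ uncovered rows. There are at least $\rho k/2$ ways to move one of its squares, within its column, to a square of $A'_v$ in row $x$. Such a move divides the weight by at most $D$, and each resulting matching arises in at most $k^{3/4}$ ways. So $x$ is uncovered with probability at most $2Dk^{3/4}/(\rho k)+O(\exp(-k^{2/3}))\le k^{-1/10}$.

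\textbf{Step 3: a good partial packing.}
Call a line of $B_v$, with $v\in J$, \emph{overloaded} if it blocks squares in an uncovered line of $B_u$ for more than $k^{19/20}$ neighbours $u\in J$. Condition on the matchings at distance more than $2$ from $v$, and resample the matchings at the neighbours of $v$ in $J$ one at a time. This preserves the conditional law. By Step~1, every neighbour is healthy at its turn, except with probability $e^{-\Omega(k)}$. By Step~2, the number of neighbours that are healthy at their turn and leave the relevant line uncovered is dominated by a binomial variable of mean at most $Kk^{9/10}$. So a given line is overloaded with probability at most $\exp(-k^{2/3})$.

For $v\in J$, let $E_v$ be the event that $v$ is not healthy, or \eqref{eq:almost} fails, or some line of $B_v$ is overloaded. For $w\notin J$ with at most $k$ neighbours in $J$, let $E_w$ be the event that \eqref{eq:outside} fails. Each event $E_v$ is determined by the matchings at distance at most $1$ from $v$. Its probability is at most $\exp(-\sqrt k)$, conditionally on the matchings at distance more than $2$. That bound therefore holds conditionally on avoiding any set of events $E_{v'}$ with $v'$ at distance at least $4$ from $v$. Fewer than $k^{13}$ vertices are closer than this. By the lopsided local lemma~\cite[Chapter~5]{AS}, some partial packing avoids all these events. Fix one.

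\textbf{Step 4: completion.}
On each board of $J$, pair the uncovered rows with the uncovered columns, and call each pair a \emph{hole}. For every hole of $B_v$, independently choose a random augmenting path in $A'_v$ as in Lemma~\ref{lem:paths}. This path uses a given square of $M_v$ with probability $O(1/k)$. It uses a given square outside $M_v$ with probability $O(1/k^2)$ if both lines of that square are covered. Otherwise the probability is $O(1/k)$, and it is zero unless one of the two lines belongs to the hole.

Two paths \emph{clash} if they share a square of the partial packing, or if a new square of one conflicts with a new square of the other. Fix the path of one hole. It has $O(1)$ squares, and no line is overloaded. So the expected number of other holes whose paths clash with it is
$$O\bigl(k^{3/4}\cdot k^{-1}+Kk\cdot k^{3/4}\cdot k^{-2}+k^{19/20}\cdot k^{-1}\bigr)=o(1).$$
For each pair of holes, consider the event that their paths clash. The events that involve a given hole have total probability $o(1)$. By the general local lemma~\cite[Chapter~5]{AS}, with each event weighted by twice its probability, there is a choice of paths with no clash.

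Augment along all these paths. Paths on one board are disjoint, and the new squares were unblocked, so we obtain perfect matchings with no conflicts. Each board receives $O(k^{3/4})$ new squares. Hence (a) follows from \eqref{eq:almost}, as $\gamma\le\tau/3$. A vertex $w$ as in (b) loses only $O(k^{7/4})$ further squares, so (b) follows from \eqref{eq:outside}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first construct the test sets. When only about half of each line is blocked, all near-violations of Hall's condition lie close to one of two rectangles.

\begin{lemma}\label{lem:tests}
For every $c\in(0,1/4]$, the following holds for all sufficiently small $\eta>0$. Let $\sigma\ge0$ be an integer. Let $A$ be $(c,\sigma)$-strong, and suppose that every line has at most $(1/2+\eta)k$ squares outside $A$. Then there are at most two \emph{test sets} $Q\subseteq A$, each of size at least $c(\sigma+1)k/10$, with the following property. If $A'$ is obtained from $A$ by deleting at most $2\eta k$ matchings, and $A'$ contains at least half of each test set, then $A'$ is $(c^2/800,\sigma)$-strong.
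\end{lemma}

\begin{proof}
Put $\mu=c/100$, and let $\eta$ be much smaller than $\mu^2$. Implicit constants in this proof are absolute. Call a critical rectangle $R$ \emph{thin} if $|A\cap R|\le4\eta k\,a(R)$. In a critical rectangle that is not thin, $A'$ keeps at least half of $A$, which is enough. By Lemma~\ref{lem:basic}(i), both sides of a thin rectangle have size within $5\eta k$ of $k/2$.

Let $S\times T$ and $S'\times T'$ be thin. Counting the squares of $A$ in $(S\cap S')\times(T\cup T')$ gives
$$|S\cap S'|\cdot\bigl(|T\cup T'|-(1/2+\eta)k\bigr)\le8\eta k^2.$$
So if $|S\cap S'|\ge k/10$, then $T$ and $T'$ differ in $O(\eta k)$ columns. By the symmetric inequality, $S$ and $S'$ then differ in $O(\eta k)$ rows. Among any three sets of at least $0.45k$ rows, two share at least $k/10$ rows. Hence there are at most two thin \emph{representatives} such that every thin rectangle differs from one of them in $O(\eta k)$ lines.

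Let $R=S\times T$ be a representative. Let $S_0$ be the set of all rows with at most $\mu k$ squares of $A$ in the columns $T$. Let $T_0$ be the set of all columns with at most $\mu k$ squares of $A$ in the rows $S$. Thinness gives $|S\setminus S_0|\le4\eta k/\mu$. Moreover, $\overline S\times T$ has at most $|T|((1/2+\eta)k-|S|)+4\eta k^2\le10\eta k^2$ squares outside $A$, so $|S_0\setminus S|\le25\eta k$. The same holds for columns. Thus $R_0=S_0\times T_0$ differs from $R$ in $O(\eta k/\mu)$ lines, and every line contains at most $2\mu k$ squares of $Q=A\cap R_0$. Declare $Q$ a test set if $|Q|\ge c(\sigma+1)k/10$.

Now let $R'$ be a thin rectangle that differs from $R$ in $O(\eta k)$ lines, and put $n=|A\cap R'|$. It suffices to show that $|A'\cap R'|\ge\mu n/8$. We may assume that $m(R')\ge1$ or $\sigma\ge1$, as otherwise nothing is required of $R'$. Then $n\ge c(\sigma+1)k/5$.

Suppose that $j$ lines of $R'$ are not lines of $R_0$. By the definition of $R_0$, each of them contains at least $\mu k-O(\eta k)\ge\mu k/2$ squares of $A'\cap R'$. So $|A'\cap R'|\ge j\mu k/4$, and we are done if $jk\ge n/2$. Otherwise $n\le|Q|+jk$ gives $|Q|>n/2>jk$, so $Q$ is a test set. The number of lines of $R_0$ that are not lines of $R'$ is
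$$m(R_0)-m(R')+j\le\frac{|Q|}{ck}+\frac{|Q|}k,$$
where we used that $A$ is strong. These lines contain at most $4\mu|Q|/c=|Q|/25$ squares of $Q$. Hence $|A'\cap R'|\ge|Q|/2-|Q|/25\ge n/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mad}]
Let $q_0$ be given by the Key Lemma, and put $c_0=q_0/4$ and $c_1=c_0^2/800$. Choose $\eta\le c_1/8$ small enough for Lemma~\ref{lem:tests} with $c=c_0$. Set
$$K=\lceil4/\eta\rceil,\qquad\delta=\frac\eta{2K},\qquad\tau=\frac{c_0\delta}{40}.$$
Let $k=2r$ be sufficiently large, and put $\sigma_0=\lceil\delta k\rceil$, so that $K\sigma_0\le\eta k$. Take a counterexample $G$, with its cover, whose number $n$ of vertices is minimum. We write $e(Y)$ for the number of edges inside $Y$.

\textbf{Step 1: removing the large degrees.}
Start with the set $W$ of vertices of degree above $k^4$. There are at most $(k+2)n/k^4$ of them. As long as some nonempty $Y\subseteq V(G)\setminus W$ has at least $(r+1)|Y|$ edges that lie inside $Y$ or join $Y$ to $W$, add $Y$ to $W$. If this process absorbed every vertex, then $G$ would have average degree at least $(k+2)(1-(k+2)/k^4)>k+2-1/r$. So it stops with $X=V(G)\setminus W$ nonempty.

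For $v\in X$, let $f(v)$ be the number of neighbours of $v$ in $W$, and put $s(v)=r-f(v)$. The stopping rule gives $s(v)\ge0$ and
\begin{equation}\label{eq:sparse}
e(Y)\le\sum_{v\in Y}(s(v)+1)\qquad\text{for all }Y\subseteq X.
\end{equation}
Call $v\in X$ \emph{tight} if $s(v)<\sigma_0$, and put $\sigma(v)=\min\{s(v),\sigma_0\}$.

\textbf{Step 2: ordering the rest.}
We claim that $X$ has an ordered partition in which every part is of one of the following two kinds.
\begin{itemize}
\item A single tight vertex $v$ with at most $K(s(v)+1)$ neighbours in earlier parts.
\item A \emph{batch}: a set of vertices that are not tight, which induces a graph of maximum degree at most $Kk$, and in which each vertex has at most $r+\eta k$ neighbours in $W$ and the earlier parts together.
\end{itemize}
It suffices to find a last part in any nonempty $Z\subseteq X$. We may assume that each tight $v\in Z$ has more than $K(s(v)+1)$ neighbours in $Z$. Let $\Sigma$ be the sum of $s(v)+1$ over the tight vertices of $Z$, and let $U$ be the set of the other vertices of $Z$. By \eqref{eq:sparse},
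$$K\Sigma\le2e(Z)\le2\Sigma+2(r+1)|U|.$$
So $U$ is nonempty and $\Sigma\le2(r+1)|U|/(K-2)$. Using \eqref{eq:sparse} again, the number of edges of $G[W\cup Z]$ that meet $U$ is at most
\begin{equation}\label{eq:edges}
e(Z)+\sum_{v\in U}f(v)\le\Sigma+(r+1)|U|\le\frac{(r+1)|U|}{1-2/K}\le k|U|.
\end{equation}
Discard from $U$ the at most $2|U|/K$ vertices with more than $Kk$ neighbours in $U$. Then repeatedly discard a vertex that has more than $r+\eta k$ neighbours in $W\cup Z$ outside the current set. If every vertex were discarded, we would have counted at least $(1-2/K)(1+2\eta)r|U|$ distinct edges that meet $U$. This contradicts \eqref{eq:edges}, because $(1-2/K)^2(1+2\eta)\ge1+\eta/2>1+1/r$. What remains is a batch, which proves the claim.

\textbf{Step 3: colouring.}
By minimality, the cover restricted to $W$ has a packing. We extend it to the parts in order. For an uncoloured vertex $v$, let $d(v)$ be its current number of coloured neighbours, and let $A_v$ be its current set of unblocked squares. Until the turn of $v$ we have $d(v)\le r+\eta k$. For tight vertices this holds because $K\sigma_0\le\eta k$.

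We start to \emph{watch} $v$ at the first moment, either at the outset or just after a part is coloured, at which $v$ is uncoloured and $d(v)>r-\eta k$. Tight vertices are watched from the outset. We maintain two properties.
\begin{enumerate}[(I)]
\item When we start to watch $v$, the set $A_v$ is $(c_0,\sigma(v))$-strong. At that moment we give $v$ the test sets of Lemma~\ref{lem:tests}.
\item From then until the turn of $v$, each newly coloured neighbour of $v$ blocks at most $|Q|/(c_1k)+\tau k$ squares of each test set $Q$ of $v$.
\end{enumerate}
At the outset, (I) holds by Lemma~\ref{lem:basic}(i).

We first check that these properties make $A_v$ a $(c_1,\sigma(v))$-strong set at the turn of $v$. If $v$ is not watched, this is Lemma~\ref{lem:basic}(i). Otherwise, let $g$ be the number of neighbours coloured since we started to watch $v$. Then $g\le2\eta k$. We also have $g\le(\sigma(v)+1)/\delta$: for tight $v$ this follows from $g\le K(s(v)+1)$, and otherwise from $\sigma(v)\ge\delta k$. A test set $Q$ has size at least $c_0(\sigma(v)+1)k/10$, so the number of its blocked squares is at most
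$$g\Bigl(\frac{|Q|}{c_1k}+\tau k\Bigr)\le\frac{2\eta}{c_1}|Q|+\frac{10\tau}{c_0\delta}|Q|\le\frac{|Q|}2.$$
Lemma~\ref{lem:tests} now gives the assertion.

Let $J$ be the next part. For each $u\in J$, and each test set $Q$ of a watched neighbour of $u$ in a later part, put into $\cQ_u$ the set of squares of $B_u$ that conflict with a square of $Q$. This set has size at most $|Q|$, and $|\cQ_u|\le2k^4$. If $J$ is a single tight vertex, colour it by Corollary~\ref{cor:single}. If $J$ is a batch, colour it by the Key Lemma, applied to the graph induced by the uncoloured vertices. In both cases take $c=c_1$, so that (II) is maintained.

It remains to verify (I) for a vertex $w$ that we start to watch just after $J$ is coloured. Such a vertex is not tight, so $\sigma(w)=\sigma_0$. Let $d_0\le r-\eta k$ and $A^0_w$ be the values of $d(w)$ and $A_w$ just before $J$ is coloured. If $J$ is a single vertex, then $d(w)\le d_0+1\le r-\sigma_0$, and Lemma~\ref{lem:basic}(i) applies.

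Suppose that $J$ is a batch, and let $R$ be a critical rectangle of $B_w$, with $a=a(R)$ and $m=m(R)\le a$. If $b(R)\ge0.6k$, then Lemma~\ref{lem:basic}(i) gives
$$|A_w\cap R|\ge a(0.6k-r-\eta k)\ge ka/20\ge c_0(km+\sigma_0a).$$
Otherwise $a>0.4k$. The number $g$ of neighbours of $w$ in $J$ is at most $r+\eta k-d_0\le2(r-d_0)\le k$. Lemma~\ref{lem:basic}(i) therefore gives
$$|A_w^0\cap R|\ge km/4+(r-d_0)a\ge\max\{ga/2,\ \tau k^2\}.$$
By part (b) of the Key Lemma, $|A_w\cap R|\ge q_0|A_w^0\cap R|\ge c_0(km+\sigma_0a)$. So (I) holds.

In this way every part is coloured and we obtain a packing of the whole cover, a contradiction.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\arb(G)\le r$, then $\mad(G)\le2r$. Every cover of a $K_t$-free graph is $K_t$-free, so Theorem~\ref{thm:mad} applies. The statement on equality is \eqref{eq:bip}.
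\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mad}]
Apply Theorem~\ref{thm:mad} with $r=\lfloor k/2\rfloor$, noting that $k\le2r+2-1/r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flex}]
Theorem~\ref{thm:mad} gives a packing of the cover associated with the lists. Choose one of its $2r$ colourings uniformly at random. No larger constant is possible, because the $2r$ probabilities at a vertex sum to $1$.
\end{proof}

\section{A bound for all graphs}\label{sec:all}

The cases $r\in\{2,3\}$ of Theorem~\ref{thm:all} are in~\cite{CCZ26}. For $r\ge4$, take $s=2r-2$ in the next theorem, and note that a graph of arboricity $r$ has maximum average degree below $2r$. The analogous statement for $s=4$ was proved in~\cite{CCZ23}, and the bound $2\Delta-2$ for maximum degree $\Delta\ge4$ in~\cite{CCDK2}.

\begin{theorem}
If $s\ge6$ is an integer and $\mad(G)<s+2$, then $\cpack(G)\le2s$.
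\end{theorem}

\begin{proof}
Put $k=2s$, and take a $k$-fold cover without a packing for which $G$ has as few vertices as possible. By Lemma~\ref{lem:basic}, $G$ has minimum degree at least $s+1$. We show that every neighbour of a vertex of degree $s+1$ has degree at least $s+4$. This suffices. Indeed, give each vertex its degree as charge, and let each vertex of degree at least $s+4$ send $2/(s+4)$ to every neighbour. All vertices then have charge at least $s+2$, contrary to the hypothesis.

Suppose that $v$ has degree $s+1$ and has a neighbour $u$ of degree at most $s+3$. Take a packing of the cover restricted to $G-v$. Extend the matching between $L(u)$ and $L(v)$ to a perfect one, and use it to identify the two boards. Let $A$ and $A^*$ be the sets of squares of $B_v$ and $B_u$, respectively, that are not blocked by vertices outside $\{u,v\}$. Each line has at least $s$ squares of $A$ and at least $s-2$ squares of $A^*$, and $A^*$ contains a perfect matching. It is enough to find disjoint perfect matchings in $A$ and $A^*$. We use the following fact.
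\begin{quote}
$(*)$ Let $M\subseteq A^*$ be a perfect matching and let $e\notin M$ be a square. For all but at most four $p\in M$, some perfect matching of $A^*$ avoids both $p$ and $e$.
\end{quote}
To see this, form a digraph on $M$, with loops, in which $p\to p'$ if the row of $p$ and the column of $p'$ meet in $A^*\setminus\{e\}$. All out-degrees are at least $s-2$, except possibly one that equals $s-3$, and likewise for in-degrees. A square in a strong component with at least two vertices can be avoided by switching along a cycle. If the digraph is not strongly connected, it has distinct source and sink components. Each has at least $s-2$ vertices, which leaves at most four. This proves $(*)$.

Fix a perfect matching $M\subseteq A^*$. We may assume that $A\setminus M$ misses a rectangle $R=S\times T$ with $m(R)=1$. By Lemma~\ref{lem:basic}(i), its sides are $s$ and $s+1$, say $|S|=s$, and $Q=A\cap R$ consists of exactly $s$ squares of $M$. It follows that $S\times\overline T\subseteq A$. Each column of $\overline S\times T$ has at most one square outside $A$, and the column missed by $Q$ has none. Let $y$ be a row of $\overline S\times T$ with the most squares outside $A$. Every other row of $\overline S\times T$ has at most $s/2$ such squares.

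Suppose first that row $y$ has a square $e\in A\setminus M$ in a column of $T$. At least $s-1\ge5$ squares of $Q$ lie outside the column of $e$. By $(*)$, some perfect matching $M'\subseteq A^*$ avoids $e$ and one such square $p$. After deleting the lines of $e$ and $p$, both $S\times\overline T$ and $\overline S\times T$ become $(s-1)\times(s-1)$ arrays. In either array, a rectangle that misses $A\setminus M'$ has one row and at most $s/2+1$ columns, or two rows and at most two columns. So it has at most $s-1$ lines. By Hall's theorem both arrays have perfect matchings in $A\setminus M'$. Together with $e$ and $p$, these form a perfect matching of $A\setminus M'$.

Otherwise, row $y$ has exactly one square of $A$ in the columns $T$, and it belongs to $M$. Add it to $Q$ to obtain a matching $Q^+$ of size $s+1$. Now $A$ contains $Q^+$, $(S\cup\{y\})\times\overline T$ and $(\overline S\setminus\{y\})\times T$. Hence $A\setminus M'$ has a perfect matching whenever $M'$ is a matching that misses two squares of $Q^+$. By $(*)$, some perfect matching $M_1\subseteq A^*$ misses a square $e$ of $Q^+$. If it contains the other $s$, then $(*)$ applied to $M_1$ and $e$ gives one that misses two.
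\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We finish with the questions that our results leave open.

\begin{enumerate}[label=\normalfont(\arabic*)]
\item Does $\cpack(G)\le2\arb(G)$ hold for every graph? A positive answer would give the bound $6$ for planar graphs. Since $\arb(K_{2r})=r$, it would also prove Yuster's conjecture~\cite{Yuster} that $\cpack(K_{2r})=2r$, for which Zhang~\cite{ZhangYuster} has obtained an asymptotic version. Theorem~\ref{thm:mad} shows that in any sequence of counterexamples with $r\to\infty$, the covers must contain arbitrarily large cliques across distinct lists. Lemma~\ref{lem:shearer} fails for large cliques, and we have no substitute for it.

\item Our $r_0$ is very large, and we have not tried to estimate it. Does Theorem~\ref{thm:main} hold for all $r$ when $G$ is triangle-free, or at least when $G$ is bipartite? The first case not covered by~\cite{CCZ26} is $r=3$.

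\item The sharpness of Theorem~\ref{thm:main} concerns correspondence packing, since $\chi_\ell^\star(K_{r,n})=r+1$ for large $n$~\cite{CCDK}. What is the largest list packing number of a $K_t$-free graph of arboricity $r$? For large $r$ it lies between $r+1$ and $2r$.
\end{enumerate}

\end{document}
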